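# A short proof of the universal property of the monoid of matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez and Trimble proved that, in characteristic zero, the algebraic representations of the monoid of $n\times n$ matrices form the free 2-rig on an object whose $(n+1)$st exterior power vanishes. We give an elementary, self-contained proof. A short induction yields one identity in the group algebra of the symmetric group, and all the representation theory needed follows by substituting into that identity. We use no Tannaka reconstruction, Young diagrams, straightening algorithm or semisimplicity, and we do not assume Schur–Weyl duality.

## 1. Introduction

### The theorem

Let $k$ be a field of characteristic zero. Fix $n\ge0$, and put $V=k^n$ and $M=\mathrm M(n,k)$. A *2-rig* is a symmetric monoidal $k$-linear category with finite direct sums in which idempotents split. Write $\operatorname{Fun}^\otimes(\mathsf C,\mathsf D)$ for the category of $k$-linear strong symmetric monoidal functors and monoidal natural transformations.

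An object $r$ of a 2-rig $\mathsf R$ has *subdimension $n$* if $\Lambda^{n+1}r\cong0$, that is, if the antisymmetrizer acts as zero on $r^{\otimes(n+1)}$. These objects form a full subcategory $\operatorname{Subdim}_n(\mathsf R)$.

Let $\mathsf{Rep}(M)$ be the 2-rig of algebraic representations of $M$. Its objects are finite-dimensional spaces $W$ with a monoid homomorphism $\rho\colon M\to\operatorname{End}(W)$ whose matrix entries are polynomials. Since $k$ is infinite, these are the same as representations of $M$ as an affine monoid scheme.

**Theorem 1** (Baez–Trimble [2]). *For every 2-rig $\mathsf R$, evaluation at $V$ is an equivalence*
$$\operatorname{Fun}^\otimes(\mathsf{Rep}(M),\mathsf R)\longrightarrow\operatorname{Subdim}_n(\mathsf R).$$
*In particular, for each $r$ of subdimension $n$ there is a 2-rig map $F$ with $F(V)=r$. Any two such maps are related by a unique monoidal natural isomorphism whose component at $V$ is $1_r$.*

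### Previous proofs

The theorem strengthens a conjecture of Baez, Moeller and Trimble [1, Conj. 8.7]. The proof in [2] develops quotients of semisimple 2-rigs and identifies a kernel using Pieri's rule and semistandard tableaux. It then applies Tannaka reconstruction and computes a coend.

The shortest route I know from the existing literature uses three classical facts instead. For a finite set $Y$, let $S_Y$ be its symmetric group, and put
$$s_Y=\sum_{\sigma\in S_Y}\sigma,\qquad a_Y=\sum_{\sigma\in S_Y}\operatorname{sgn}(\sigma)\,\sigma .$$
We regard $S_Y$ as a subgroup of $S_X$ when $Y\subseteq X$. Write $[d]=\{1,\dots,d\}$. Let $J_d\subseteq kS_d$ be the two-sided ideal generated by the $a_Y$ with $Y\subseteq[d]$ and $|Y|=n+1$.

**Proposition 2** (Schur, Weyl; see [5, 10]).

* **(a)** *The kernel of $kS_d\to\operatorname{End}(V^{\otimes d})$ is $J_d$.*
* **(b)** *An $M$-map $V^{\otimes d}\to V^{\otimes e}$ is zero if $d\ne e$, and is given by an element of $kS_d$ if $d=e$.*
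* **(c)** *Every object of $\mathsf{Rep}(M)$ is a retract of a finite direct sum of tensor powers of $V$.*

Passing from such facts to a universal property is formal; compare Touzé's treatment of strict polynomial functors in characteristic zero [9, §3]. Proposition 2 therefore contains the whole difficulty, and we prove it in full.

The usual proofs of (b) and (c) use Maschke's theorem and the double centralizer theorem for semisimple algebras. Part (a) then needs a separate argument. One either classifies the irreducible representations of $S_d$, or straightens permutations into ones with no long monotone subsequence and proves that these act linearly independently (Baik–Rains [3], Grinberg [6]). The second method works in all characteristics, where (a) is due to De Concini and Procesi [4].

### What is new

The contribution is the proof, which makes two simplifications.

1. The combinatorics reduces to Lemma 3, proved by choosing a maximal subset and computing one sum. This replaces both the classification and the straightening argument. It gives identity (2) below.
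2. All three parts of Proposition 2 follow from (2) by explicit formulas. This removes the theory of semisimple algebras.

The statements of Lemma 3 and (2) are known. They follow from Young's theory, and also from the decomposition of $kS_d$ into two complementary ideals in [6]. To my knowledge, the direct proof of Lemma 3 and the resulting proof of Theorem 1 are new.

The maximal subset plays the role of a highest weight, and the computation is in the spirit of Capelli's identity. The two pairings in §§2–3 are a classical device, going back to Weyl [10, Ch. III] and to Morita theory [8]. Lemma 5 is Schur's linearization [5, Ch. 2].

Beyond linear algebra, the only result used without proof is Mac Lane's coherence theorem, recalled in §4.

## 2. One identity in the group algebra

For $z\notin Y$, splitting $S_{Y\cup\{z\}}$ into left or right cosets of $S_Y$ gives
$$s_{Y\cup\{z\}}=\Big(1+\sum_{y\in Y}(y\,z)\Big)s_Y,\qquad 
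a_{Y\cup\{z\}}=a_Y\Big(1-\sum_{y\in Y}(y\,z)\Big).\tag{1}$$

**Lemma 3.** *Let $X$ be a finite set and $N$ a nonzero left $kS_X$-module. Suppose that $a_YN=0$ for all $Y\subseteq X$ with $|Y|=n+1$. Then $X$ is a disjoint union of $n$ possibly empty sets $B_1,\dots,B_n$ with $s_{B_1}\cdots s_{B_n}N\ne0$.*

*Proof.* We induct on $n$. If $n=0$, then $X$ is empty because $a_{\{x\}}=1$, and the claim holds.

Let $n\ge1$. Choose $B\subseteq X$ maximal such that $N'=s_BN\neq0$; this is possible since $s_\varnothing=1$. Then $N'$ is a $kS_{X\setminus B}$-module. Let $v\in N'$. For each $y\in X\setminus B$ we have $s_{B\cup\{y\}}N=0$, so (1) gives $\sum_{b\in B}(b\,y)v=-v$. Hence, for every $Y\subseteq X\setminus B$ with $|Y|=n$,
$$0=\sum_{b\in B}a_{Y\cup\{b\}}v
=a_Y\Big(|B|\,v-\sum_{y\in Y}\sum_{b\in B}(b\,y)v\Big)
=(|B|+n)\,a_Yv .$$
Thus $a_YN'=0$. Apply the induction hypothesis to $X\setminus B$ and $N'$, and put $B_n=B$. ∎

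Fix $d\ge0$ and let $T=V^{\otimes d}$. It has a basis $e_c=e_{c(1)}\otimes\dots\otimes e_{c(d)}$ indexed by the maps $c\colon[d]\to[n]$, with dual basis $e^c$. The group $S_d$ acts by $\sigma e_c=e_{c\circ\sigma^{-1}}$. For $u\in T$ and $\xi\in T^*$, define
$$\langle u,\xi\rangle=\sum_{\sigma\in S_d}\xi(\sigma^{-1}u)\,\sigma\ \in kS_d .$$
Reindexing the sum shows that $\tau\langle u,\xi\rangle=\langle\tau u,\xi\rangle$ and $\langle u,\xi\rangle\tau=\langle u,\xi\circ\tau\rangle$ for $\tau\in S_d$. So these elements span a two-sided ideal $I_d$.

**Corollary 4.** *There are finitely many $u_i\in T$ and $\xi_i\in T^*$ such that*
$$\sum_i\langle u_i,\xi_i\rangle\equiv1\pmod{J_d}.\tag{2}$$

*Proof.* The module $N=kS_d/(I_d+J_d)$ is killed by every $a_Y$ with $|Y|=n+1$. If $[d]=B_1\sqcup\dots\sqcup B_n$, and $c$ takes the value $j$ on $B_j$, then $s_{B_1}\cdots s_{B_n}=\langle e_c,e^c\rangle$. This lies in $I_d$, so it also kills $N$. By Lemma 3, $N=0$. ∎

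## 3. Proof of Proposition 2

Let $A=\operatorname{End}_{S_d}(T)$. A representation is *homogeneous of degree $d$* if its matrix entries are homogeneous polynomials of degree $d$.

**Lemma 5.** *The operators $g^{\otimes d}$, for $g\in M$, span $A$. Every homogeneous representation $(W,\rho)$ of degree $d$ is an $A$-module on which $g^{\otimes d}$ acts as $\rho(g)$.*

*Proof.* The $(c,c')$ entry of $g^{\otimes d}$ is the monomial $\prod_jg_{c(j)c'(j)}$. Every monomial of degree $d$ occurs, and two pairs $(c,c')$ give the same monomial exactly when they lie in the same $S_d$-orbit. Hence
$$g^{\otimes d}=\sum_\mu\mu(g)E_\mu ,$$
where $\mu$ runs over the monomials of degree $d$ and the $E_\mu$ are the orbit sums of matrix units. These sums form a basis of $A$. The monomials are linearly independent functions on $M$, so no nonzero linear form on $A$ kills every $g^{\otimes d}$. This proves the first claim.

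Write $\rho(g)=\sum_\mu\mu(g)\rho_\mu$. The linear map $A\to\operatorname{End}(W)$ given by $E_\mu\mapsto\rho_\mu$ sends $g^{\otimes d}$ to $\rho(g)$. It is unital, and multiplicative on a spanning set, so it is an algebra homomorphism. ∎

**Proof of (a).** Let $|Y|=n+1$. Any $c\colon[d]\to[n]$ takes the same value at two distinct points $y,y'\in Y$, so $a_Ye_c=a_Y(y\,y')e_c=-a_Ye_c$. Thus $J_d$ kills $T$. Conversely, if $z\in kS_d$ kills $T$, then (2) gives
$$z\equiv z\sum_i\langle u_i,\xi_i\rangle=\sum_i\langle zu_i,\xi_i\rangle=0\pmod{J_d}.\qquad∎$$

For the other two parts we rewrite (2). Given $t\in T$ and $\xi\in T^*$, let $t\xi$ be the operator $u\mapsto\xi(u)t$, and put
$$[t,\xi]=\sum_{\sigma\in S_d}\sigma\circ t\xi\circ\sigma^{-1}\ \in A .$$
Directly from the definitions, for $u\in T$ and $\alpha\in A$,
$$[t,\xi]u=\langle u,\xi\rangle t,\qquad
\alpha[t,\xi]=[\alpha t,\xi],\qquad
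[t,\xi]\alpha=[t,\xi\circ\alpha],\qquad
\sum_c[e_c,e^c]=d!\,1_T.\tag{3}$$
Since $J_d$ kills $T$, applying (2) to $t$ gives
$$\sum_i[t,\xi_i]\,u_i=t\qquad\text{for all }t\in T.\tag{4}$$

**Proof of (b).** The scalar matrix $2$ acts on $V^{\otimes d}$ as $2^d$, which settles the case $d\neq e$. An $M$-map $f\colon T\to T$ commutes with $A$ by Lemma 5. So (4) and (3) give
$$f(t)=\sum_i[t,\xi_i]f(u_i)=\Big(\sum_i\langle f(u_i),\xi_i\rangle\Big)t .\qquad∎$$

**Proof of (c).** Let $(W,\rho)$ be a representation, and write $\rho(\lambda1)=\sum_d\lambda^d\pi_d$ for $\lambda\in k$. Comparing coefficients in $\rho(\lambda1)\rho(\lambda'1)=\rho(\lambda\lambda'1)$ shows that the $\pi_d$ are orthogonal idempotents. They sum to $\rho(1)=1_W$, and they commute with $\rho(M)$ because scalar matrices are central. On $\pi_dW$ we have $\rho(\lambda g)=\lambda^d\rho(g)$. We may therefore assume that $W$ is homogeneous of degree $d$, and hence an $A$-module.

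Choose a basis $w_j$ of $W$, with dual basis $w^j$. Define $p_{ij}\colon T\to W$ and $q_{ij}\colon W\to T$ by
$$p_{ij}(t)=[t,\xi_i]\,w_j,\qquad 
\xi(q_{ij}w)=w^j\big([u_i,\xi]\,w\big)\quad\text{for all }\xi\in T^*.$$
These maps are $A$-linear, by the second and third formulas in (3) respectively, so they are $M$-maps. Expanding $q_{ij}w$ in the basis $e_c$ and using (3) and (4), we get
$$\sum_{i,j}p_{ij}q_{ij}w
=\sum_{c,i}[e_c,\xi_i][u_i,e^c]\,w
=\sum_c\Big[\sum_i[e_c,\xi_i]u_i,\ e^c\Big]w
=\sum_c[e_c,e^c]\,w=d!\,w .$$
Hence $W$ is a retract of $\bigoplus_{i,j}T$. ∎

## 4. Proof of Theorem 1

What remains is formal. We use the coherence theorem [7, Ch. XI] in the following form. Let $\mathsf S$ be the symmetric monoidal groupoid with objects $0,1,2,\dots$, whose morphisms are permutations and whose tensor product is juxtaposition. For each object $r$ of a symmetric monoidal category, $d\mapsto r^{\otimes d}$ is a symmetric monoidal functor on $\mathsf S$, naturally in $r$. Every symmetric monoidal functor $G$ on $\mathsf S$ is monoidally isomorphic to the one obtained from $r=G(1)$.

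**Step 1: tensor powers.** Let $\mathsf P$ be the $k$-linear category with objects $0,1,2,\dots$ and
$$\mathsf P(d,d)=kS_d/J_d,\qquad\mathsf P(d,e)=0\quad(d\ne e).$$
Juxtaposition carries $J_d\otimes kS_e$ and $kS_d\otimes J_e$ into $J_{d+e}$. So $\mathsf P$ inherits a symmetric monoidal structure from $\mathsf S$.

Each generator $a_Y$ of $J_d$ is conjugate to $a_{[n+1]}\otimes1$. Hence $d\mapsto r^{\otimes d}$ defines a functor $\Phi_r\in\operatorname{Fun}^\otimes(\mathsf P,\mathsf R)$ exactly when $r$ has subdimension $n$. By coherence, every object of $\operatorname{Fun}^\otimes(\mathsf P,\mathsf R)$ is isomorphic to some $\Phi_r$. A morphism $f\colon r\to r'$ extends to exactly one monoidal transformation $\Phi_r\to\Phi_{r'}$, with components $f^{\otimes d}$. Thus evaluation at $1$ is an equivalence
$$\operatorname{Fun}^\otimes(\mathsf P,\mathsf R)\simeq\operatorname{Subdim}_n(\mathsf R).\tag{5}$$

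**Step 2: sums and retracts.** By Proposition 2(a,b), the functor $\Phi=\Phi_V\colon\mathsf P\to\mathsf{Rep}(M)$ is fully faithful. By (c), it identifies $\mathsf{Rep}(M)$ with the Cauchy completion of $\mathsf P$, the category of idempotent matrices of morphisms of $\mathsf P$. Consequently restriction along $\Phi$ is an equivalence
$$\operatorname{Fun}^\otimes(\mathsf{Rep}(M),\mathsf R)\simeq\operatorname{Fun}^\otimes(\mathsf P,\mathsf R).\tag{6}$$

This is the standard universal property of Cauchy completion, and we recall its proof. A linear functor $G\colon\mathsf P\to\mathsf R$ extends to a linear functor $F$ with $F\Phi\cong G$: send an idempotent matrix $\varepsilon$ to the image of $G(\varepsilon)$.

Next let $F,F'$ be linear functors on $\mathsf{Rep}(M)$, and let $\theta\colon F\Phi\to F'\Phi$ be natural. For each $W$, write $1_W=\sum_lp_lq_l$ with $q_l\colon W\to V^{\otimes d_l}$ and $p_l\colon V^{\otimes d_l}\to W$. Any extension of $\theta$ must satisfy
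$$\theta_W=\sum_lF'(p_l)\,\theta_{d_l}\,F(q_l).$$
This formula is natural in $W$. Indeed, for $h\colon W\to W'$ and a decomposition $1_{W'}=\sum_mp'_mq'_m$, each $q'_mhp_l$ comes from $\mathsf P$ and so commutes with $\theta$. Taking $h=1$ shows that the formula is independent of choices. Thus natural transformations extend uniquely, and isomorphisms extend to isomorphisms. The same holds, one variable at a time, for multilinear functors of several variables.

If $G$ is symmetric monoidal, its tensor constraint therefore extends uniquely to an isomorphism $FW\otimes FW'\cong F(W\otimes W')$, and its unit constraint gives one for $F$. The axioms for a symmetric monoidal functor, and for a monoidal transformation, are equalities of natural transformations. They hold on $\mathsf{Rep}(M)$ because they hold on $\mathsf P$. This proves (6).

**Conclusion.** The composite of (6) and (5) is evaluation at $V$, which is therefore an equivalence. Given $r$ of subdimension $n$, choose $F$ with $F(V)\cong r$. Replacing the value of $F$ at $V$ by $r$, and transporting the structure along this isomorphism, gives $F(V)=r$. If also $F'(V)=r$, full faithfulness gives a unique monoidal transformation $F\to F'$ with component $1_r$ at $V$, and it is invertible. ∎

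**Remark.** Since semisimplicity is never used, the proof works over any commutative $\mathbb Q$-algebra $k$, with representations on finitely generated projective modules. Only two adjustments are needed. The spanning statement in Lemma 5 follows from the case $k=\mathbb Q$ by extension of scalars. In the proof of (c), one takes finite families $w_j\in W$ and $w^j\in W^*$ such that $w=\sum_jw^j(w)w_j$ for all $w$.
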